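# Congestion Approximators by Copying Labels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Rao and Wang showed that a congestion approximator of quality $O(\log^{10}(nW))$ can be built bottom-up in nearly linear time, without recursive calls to maximum flow. We give a short, self-contained proof with quality $O(\log^{7}(nW))$. We replace the cut-matching game, trimming and recursive clustering by one elementary process. It computes a flow between tokens whose labels differ in a given bit, splits along the cut, and lets a coin decide which end of each flow path copies the label of the other.

## 1. Introduction

Let $G=(V,E)$ be a simple undirected graph with $n\ge2$ vertices, $m$ edges and capacities $c_{uv}\in[1,W]$. We assume that $G$ is connected, since components can be treated separately. Write $\delta(C)$ for the capacity of the edges leaving $C\subseteq V$, and $b(C)=\sum_{v\in C}b(v)$. A *demand* is a vector $b\in\mathbb R^V$ with $b(V)=0$.

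A family $\mathcal C$ of vertex sets is a *congestion approximator of quality $\kappa$* if every demand with $|b(C)|\le\delta(C)$ for all $C\in\mathcal C$ can be routed with congestion $\kappa$.

Put $\Lambda=\log_2(nW)$, and let $\tilde O$ hide powers of $\Lambda$. As in [LRW], we use unit-cost real arithmetic.

**Theorem 1.** *Fix $a>0$. A randomized algorithm running in $\tilde O(m)$ time outputs $O(\Lambda)$ nested partitions of $V$. With probability at least $1-(nW)^{-a}$, their clusters form a congestion approximator of quality $O(\Lambda^7)$. The algorithm is bottom-up and non-recursive: it solves the flow problems of each level directly, using the levels already built.*

Sherman [S17] turns a quality-$\kappa$ approximator in which each vertex lies in $\tilde O(1)$ sets into a $(1+\varepsilon)$-approximate maximum flow algorithm with running time $\tilde O(\kappa m/\varepsilon)$. So, exactly as in [LRW], Theorem 1 gives a non-recursive approximate maximum flow algorithm with running time $\tilde O(m/\varepsilon)$.

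### Previous results

Räcke [R] proved that hierarchical approximators of polylogarithmic quality exist. Räcke, Shah and Täubig [RST] obtained quality $O(\log^4 n)$ from approximate maximum flows. Peng [P] made their construction nearly linear through a mutual recursion with Sherman's algorithm [S13].

Li, Rao and Wang [LRW] removed that recursion. Their main result is Theorem 1 with quality $O(\Lambda^{10})$. Their proof uses an explicit multi-level routing, a weighted cut-matching game, expander trimming, recursive clustering, dynamic trees, and the fair-cut algorithm of [LNPS].

Fleischmann, Li and Li [FLL] streamlined this framework and reached quality $O(\log^5 n)$ for polynomially bounded capacities. They use a random-projection cut-matching game with deletions, a grafting step, and one-sided fair cuts.

The best quality known in nearly linear time is $O(\log^2n\log\log n)$ [HMR, ADK, V]. Those constructions are top-down and use spectral cut players. They obtain their flows from a separately or recursively built approximator.

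### What is new

Our contribution is the proof. It strengthens the bound of [LRW], but does not improve the best known quality or running time. There are four simplifications.

1. The analysis of the hierarchy is a single telescoping sum (Section 2).
2. Each level comes from a label-copying process (Section 3). Progress is measured by counting heads, and the error satisfies a one-line recurrence. There are no flow matrices, random projections or spectral potentials, and there is no trimming or grafting.
3. The process controls each fixed cut in expectation. A union bound over *pairs of vertices* then controls all cuts simultaneously (Section 4).
4. The required fair cuts come from multiplicative weights with a halving search radius (Section 5).

The only outside results used for Theorem 1 are the max-flow min-cut theorem and the regret bound for multiplicative weights. Section 7 also recovers the structural theorem and the next-level theorem of [LRW] in their original form.

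**Borrowed ideas.** The bottom-up scheme, the common refinements, and the use of a partial hierarchy to solve flows are due to [LRW]. Matching by flows is due to [KRV], and continuing on both sides of a cut appears in [FLL]. Our copying rule is a voter-model [HL] version of the lazy walk of [KRV]. Fair cuts are due to [LNPS], with a simpler algorithm in [LL]. Our solver combines Sherman's method with an iteration in the spirit of Ekeland's variational principle [E].

## 2. Chains of partitions

For a partition $\mathcal P$ of $V$, let $\deg_{\mathcal P}(v)$ be the capacity of the edges joining $v$ to other clusters. For $f\in\mathbb R^V$ define the seminorms
$$
\mathrm{TV}(f)=\sum_{uv\in E}c_{uv}|f(u)-f(v)|,\qquad \|f\|_{\mathcal P}=\sum_{v\in V}\deg_{\mathcal P}(v)\,|f(v)|.
$$
Write $\mathcal P\wedge\mathcal Q$ for the common refinement. We use three facts. The first two are checked edge by edge, and the third is the max-flow min-cut theorem.

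- **(F1)** $\|f\|_{\mathcal P\wedge\mathcal Q}\le\|f\|_{\mathcal P}+\|f\|_{\mathcal Q}$.
- **(F2)** If $h$ has a constant value $h_C$ on each $C\in\mathcal P$, then $\|h\|_{\mathcal P}=\sum_C|h_C|\,\delta(C)$ and $\mathrm{TV}(|f-h|)\le \mathrm{TV}(f)+\|f-h\|_{\mathcal P}$.
- **(F3)** A demand $b$ can be routed with congestion $\kappa$ if and only if $\langle b,f\rangle\le\kappa\,\mathrm{TV}(f)$ for all $f$.

Let $\alpha,\beta\ge1$. Call $\mathcal P'$ an *$(\alpha,\beta)$-successor* of $\mathcal P$ if both of the following hold.

- **(S1)** For every $g$, we have $\|g\|_{\mathcal P'}\le\frac12\|g\|_{\mathcal P}+\beta\,\mathrm{TV}(g)$.
- **(S2)** For every $f$, there are a function $h$ constant on the clusters of $\mathcal P'$ and a function $g\ge|f-h|$ such that $\|g\|_{\mathcal P}\le\alpha\,\mathrm{TV}(f)$ and $\mathrm{TV}(g)\le\alpha\,\mathrm{TV}(f)$.

An *$(\alpha,\beta)$-chain* is a sequence $\mathcal P_1,\dots,\mathcal P_L$ in which $\mathcal P_1$ consists of singletons and each $\mathcal P_{i+1}$ is an $(\alpha,\beta)$-successor of $\mathcal P_i$. Its *family* $\mathcal C$ consists of the clusters of the nested partitions $\mathcal R_i=\mathcal P_i\wedge\dots\wedge\mathcal P_L$, for $1\le i\le L$.

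**Lemma 2.** *Let $\mathcal C$ be the family of such a chain, and let $\kappa=4L^2\alpha\beta$. If $b\in\mathbb R^V$ satisfies $|b(C)|\le\delta(C)$ for all $C\in\mathcal C$, then*
$$\langle b,f\rangle\le\|f\|_{\mathcal P_L}+\kappa\,\mathrm{TV}(f)\qquad\text{for all }f.$$
*In particular, if $\mathcal P_L=\{V\}$, then $\mathcal C$ is a congestion approximator of quality $\kappa$.*

*Proof.* Put $h_1=f$ and $g_1=0$. For $i\ge2$, take $h_i,g_i$ from (S2), applied to $f$ and the pair $\mathcal P_{i-1},\mathcal P_i$. Induction on $j$ using (S1) gives
$$\|g_i\|_{\mathcal P_j}\le2\alpha\beta\,\mathrm{TV}(f)\qquad(j\ge i-1).$$
The function $h_i-h_{i+1}$ is constant on the clusters of $\mathcal R_i$, and $|h_i-h_{i+1}|\le g_i+g_{i+1}$. By (F2) and (F1),
$$\langle b,h_i-h_{i+1}\rangle\le\|h_i-h_{i+1}\|_{\mathcal R_i}\le\sum_{j=i}^L\|g_i+g_{i+1}\|_{\mathcal P_j}\le4L\alpha\beta\,\mathrm{TV}(f).$$
Likewise $\langle b,h_L\rangle\le\|h_L\|_{\mathcal P_L}\le\|f\|_{\mathcal P_L}+2\alpha\beta\,\mathrm{TV}(f)$. Add these bounds, using $f=h_L+\sum_{i<L}(h_i-h_{i+1})$. The last claim follows from (F3), because $\|f\|_{\{V\}}=0$. ∎

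It remains to compute successors.

## 3. Copying labels

In an undirected network with terminals $s,t$, an *$\varepsilon$-fair pair* $(X,\varphi)$ consists of a vertex set $X$, with $s\in X$ and $t\notin X$, and a flow $\varphi$ such that:

- $\varphi$ is conserved at every non-terminal and has congestion at most $1+\varepsilon$;
- every edge leaving $X$ carries at least its capacity, directed out of $X$.

A minimum cut with a maximum flow is an example. In Sections 3 and 4, fair pairs may be chosen by any fixed deterministic rule.

Name the vertices by distinct strings of $\ell=\lceil\log_2n\rceil$ bits, and set
$$T=2\ell,\qquad k=\lceil3(a+4)\Lambda\rceil,\qquad\lambda=8kT,\qquad p=\frac{\lambda}{\lambda+1}.$$

Fix a partition $\mathcal P\ne\{V\}$. A *run* maintains a partition $\mathcal Q$, a bit index $j$, and a set of *tokens*. A token $\tau$ sits at a fixed vertex and has a fixed weight $w_\tau$. It also has a *label*, which is a vertex and may change. We write $f(\tau)$ for the value of $f$ at the vertex where $\tau$ sits.

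Each edge $uv$ between clusters of $\mathcal P$ has two tokens of weight $c_{uv}$, one at $u$ and one at $v$. Each edge between clusters of $\mathcal Q$ has two more such tokens. So there are at most $4m$ tokens, and
$$\sum_\tau w_\tau|g(\tau)|=\|g\|_{\mathcal P}+\|g\|_{\mathcal Q}\qquad\text{for all }g.\tag{1}$$

Initially $\mathcal Q=\{V\}$, $j=1$, and each token is labelled by its own vertex. A *round* has three steps.

1. **Cut.** Build a network $H$ on $V\cup\{s,t\}$. Each edge $uv$ inside a cluster of $\mathcal Q$ is included with capacity $\lambda c_{uv}$. Each token $\tau$ contributes an edge of capacity $w_\tau$, joining its vertex to $s$ if bit $j$ of its label is $0$, and to $t$ otherwise.

   Compute a $(1/\lambda)$-fair pair $(X,\varphi)$ in $H$. Call a token *tight* if its edge crosses the cut, and *free* otherwise. Split every cluster of $\mathcal Q$ along $X$, and create the two *new* tokens of each newly cut edge of $G$.

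2. **Match.** Compute the weights $M_{\sigma\tau}$ of Lemma 3 below, where $\sigma$ is free and $\tau$ is tight or new.

3. **Copy.** All copying uses the labels from the start of the round. Each new token $\tau$ copies the label of a free token, choosing $\sigma$ with probability $M_{\sigma\tau}/(\lambda w_\tau)$. Then toss one fair coin.
   - *Heads:* each tight token $\tau$ copies a free token, choosing $\sigma$ with probability $M_{\sigma\tau}/w_\tau$. Increase $j$ by one.
   - *Tails:* each free token $\sigma$ copies the tight token $\tau$ with probability $pM_{\sigma\tau}/w_\sigma$, and keeps its label with the remaining probability.

The run stops after $\ell$ heads or $T$ rounds, whichever comes first. It is *complete* if it saw $\ell$ heads. Since $T=2\ell$, this has probability at least $1/2$.

Heads makes every cluster agree on one more bit. Tails moves labels in the opposite direction, which nearly cancels, in expectation, the duplication of old errors caused by heads.

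**Lemma 3.** *From $(X,\varphi)$ one can compute deterministically, in $\tilde O(m)$ time, weights $M_{\sigma\tau}\ge0$ with the following properties.*

1. *Only $O(m)$ weights are nonzero, and each joins two tokens in the same cluster of the refined $\mathcal Q$.*
2. *The sum $\sum_\sigma M_{\sigma\tau}$ equals $w_\tau$ if $\tau$ is tight, and $\lambda w_\tau$ if $\tau$ is new.*
3. *For each free $\sigma$, we have $\sum_\tau M_{\sigma\tau}\le w_\sigma/p\le2w_\sigma$.*
4. *For every $f$, we have $\sum_{\sigma,\tau}M_{\sigma\tau}|f(\sigma)-f(\tau)|\le2\lambda\,\mathrm{TV}(f)$.*

*Proof.* Regard the tokens as leaves of the network. Each old token replaces the terminal end of its edge. Each newly cut edge is severed into two pendant edges, ending at its two new tokens. No edge now joins different clusters.

By fairness, every tight or new token inside $X$ absorbs at least the amount in property 2, and every such token outside $X$ emits at least that amount. Decompose the flow into token-to-token walks, discarding cycles. A walk with a tight or new end must have a free token at its other end.

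Keep only these walks, and scale them down to get equality in property 2. Let $M_{\sigma\tau}$ be the amount carried between $\sigma$ and $\tau$. Property 3 follows from the congestion bound $1+1/\lambda=1/p$. Property 4 follows from that bound and the triangle inequality along each walk.

Only the endpoints and amounts of the walks are needed, and we find them by shortcutting. Direct each edge along its flow. Repeatedly eliminate a vertex $v\in V$ with the fewest incident arcs, say $d$. To eliminate $v$, pair its inflow with its outflow greedily, replacing $u\to v\to u'$ by an arc $u\to u'$ and discarding loops.

Each pairing exhausts an arc, so there are at most $d$ pairings and the number of arcs never increases. When $i$ vertices of $V$ remain, $d=O(m/i)$. The total is $O(m\log n)$ list and heap operations, by the same harmonic sum as in [KS]. ∎

Properties 2 and 3 show that the copying probabilities are valid. We now bound the boundary created by a run, and then the error of its labels.

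**Lemma 4.** *At all times during a run, and for every $g$,*
$$\|g\|_{\mathcal Q}\le\frac1{2k}\|g\|_{\mathcal P}+4T\,\mathrm{TV}(g).$$

*Proof.* Use $|g(\tau)|\le|g(\sigma)|+|g(\sigma)-g(\tau)|$, Lemma 3 and (1). One round increases $\|g\|_{\mathcal Q}$ by
$$\sum_{\tau\text{ new}}w_\tau|g(\tau)|=\frac1\lambda\sum_{\tau\text{ new}}\sum_\sigma M_{\sigma\tau}|g(\tau)|\le\frac2\lambda\big(\|g\|_{\mathcal P}+\|g\|_{\mathcal Q}\big)+2\,\mathrm{TV}(g).$$
The quantity $\|g\|_{\mathcal Q}$ starts at $0$ and never decreases. Summing over at most $T$ rounds therefore gives
$$\|g\|_{\mathcal Q}\le\frac1{4k}\big(\|g\|_{\mathcal P}+\|g\|_{\mathcal Q}\big)+2T\,\mathrm{TV}(g).$$
Rearranging proves the claim. ∎

**Lemma 5.** *A run determines a map $\pi:V\to V$ that is constant on each final cluster of $\mathcal Q$ whenever the run is complete. For every fixed $f$, the random function $r=|f-f\circ\pi|$ satisfies*
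$$\mathbb E\,\|r\|_{\mathcal P}\le5\lambda T\,\mathrm{TV}(f),\qquad\mathbb E\,\mathrm{TV}(r)\le5\lambda T\,\mathrm{TV}(f).$$

*Proof.* We claim that between rounds, the labels in any one cluster agree on their first $j-1$ bits. Splitting preserves this, and so does copying within a cluster. After heads, every label in a cluster is the label of one of its free tokens. These agree on the bit just examined, which is $0$ inside $X$ and $1$ outside $X$. This proves the claim.

Every cluster contains a token, because $G$ is connected and $\mathcal P\neq\{V\}$. So after a complete run each cluster has exactly one label, and we let $\pi(v)$ be the label of the cluster of $v$. After an incomplete run we put $\pi(v)=v$, so that $r=0$.

Define the error of a token and the total error by
$$x_\tau=|f(\tau)-f(\text{label of }\tau)|,\qquad\Phi=\sum_\tau w_\tau x_\tau.$$
Initially $\Phi=0$. Condition on the state at the start of a round. This fixes $X$ and $M$, and the coin is still fair.

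Put $D_{\sigma\tau}=|f(\sigma)-f(\tau)|$. If $\tau$ copies $\sigma$, its error becomes at most $x_\sigma+D_{\sigma\tau}$, and symmetrically if $\sigma$ copies $\tau$. For tight $\tau$, the pair $(\sigma,\tau)$ therefore contributes to the expected change of $\Phi$ at most
$$\frac12M_{\sigma\tau}(x_\sigma-x_\tau+D_{\sigma\tau})+\frac p2M_{\sigma\tau}(x_\tau-x_\sigma+D_{\sigma\tau})\le M_{\sigma\tau}\Big(\frac{x_\sigma}\lambda+D_{\sigma\tau}\Big),$$
since $0\le1-p\le1/\lambda$. For new $\tau$, the contribution is at most $M_{\sigma\tau}(x_\sigma+D_{\sigma\tau})/\lambda$, which obeys the same bound. Summing with Lemma 3, the total error $\Phi'$ after the round satisfies
$$\mathbb E[\Phi'\mid\text{state}]\le\Big(1+\frac2\lambda\Big)\Phi+2\lambda\,\mathrm{TV}(f).$$
This also holds after the run has stopped, with $\Phi'=\Phi$. As $(1+2/\lambda)^T\le2$, the final error satisfies $\mathbb E\,\Phi\le4\lambda T\,\mathrm{TV}(f)$.

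After a complete run, (1) gives $\|r\|_{\mathcal P}+\|r\|_{\mathcal Q}=\Phi$, and (F2) gives $\mathrm{TV}(r)\le\mathrm{TV}(f)+\Phi$. Otherwise $r=0$. Taking expectations proves both bounds. ∎

## 4. From one function to all functions

**Lemma 6.** *Let $\mathcal P'$ be the common refinement of the final partitions of $k$ independent runs, complete or not. With probability at least $1-n^2(3/4)^k$, it is an $(\alpha,\beta)$-successor of $\mathcal P$, where*
$$\alpha=20\lambda T=O(\Lambda^3),\qquad\beta=4kT=O(\Lambda^2).$$

*Proof.* Condition (S1) always holds, by (F1) and Lemma 4.

Call vertices $u,v$ *close* if a run leaves them in the same cluster with probability at least $3/4$. A pair that is not close stays together in all $k$ runs with probability at most $(3/4)^k$. So, with the stated probability, any two vertices in a common cluster of $\mathcal P'$ are close. We show that every partition with this property satisfies (S2).

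Given any $f$, consider a fresh run, used only in the analysis. Take $\pi$ and $r$ from Lemma 5, and put $g=4\,\mathbb E\,r$. By convexity of seminorms, both $\|g\|_{\mathcal P}$ and $\mathrm{TV}(g)$ are at most $\alpha\,\mathrm{TV}(f)$.

Let $u,v$ be close. With probability at least $3/4-1/2=1/4$, the fresh run is complete and keeps them together. In that event $\pi(u)=\pi(v)$, so $|f(u)-f(v)|\le r(u)+r(v)$. Since $r\ge0$ always, taking expectations gives
$$|f(u)-f(v)|\le g(u)+g(v).$$
Thus, for each $C\in\mathcal P'$, the intervals $[f(v)-g(v),\,f(v)+g(v)]$ with $v\in C$ intersect pairwise. They therefore have a common point $h_C$, for instance their smallest right endpoint. The resulting function $h$ satisfies $|f-h|\le g$. ∎

## 5. Computing fair pairs

Let $H$ be a network on $V\cup\{s,t\}$ with $O(m)$ edges, possibly parallel. Assume that its capacities are at least $1$ and have sum $U\le(nW)^{O(1)}$. Define $\mathrm{TV}_H$ and $\delta_H$ as for $G$, and extend vectors in $\mathbb R^V$ by zero at $s$ and $t$.

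Let $\mathcal C$ be a family of subsets of $V$ that contains all singletons, has $\sum_{C\in\mathcal C}|C|=\tilde O(m)$, and has $\delta_H(C)>0$ for each member. For $b\in\mathbb R^V$ put
$$\|b\|_*=\max_{C\in\mathcal C}\frac{|b(C)|}{\delta_H(C)}.$$

**Lemma 7.** *Let $0<\varepsilon\le1$ and $K\ge1$ be given. Suppose that*
$$|\langle b,z\rangle|\le K\,\|b\|_*\,\mathrm{TV}_H(z)\qquad\text{for all }b,z\in\mathbb R^V.\tag{2}$$
*Then an $\varepsilon$-fair pair in $H$ can be computed deterministically in time $\tilde O(m)\cdot(K/\varepsilon)^{O(1)}$.*

*Proof.* Write $F=\mathrm{TV}_H$. For a flow $\varphi$, let $\operatorname{div}\varphi\in\mathbb R^V$ be its net outflow at the non-terminals. For a function $y$ on $V\cup\{s,t\}$, put
$$\varphi\cdot y=\sum_{uv\in E(H)}\varphi(u,v)\big(y(u)-y(v)\big).$$
For $z\in\mathbb R^V$ we have $\varphi\cdot z=\langle\operatorname{div}\varphi,z\rangle$. If $\varphi$ is *feasible*, meaning that its congestion is at most $1$, then $\varphi\cdot y\le F(y)$ and $\|\operatorname{div}\varphi\|_*\le1$. Let $\varphi_y$ saturate each edge in the direction of decreasing $y$, with zero flow on ties. Then $\varphi_y\cdot y=F(y)$.

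Let $B$ be the convex hull of the vectors $\pm\mathbf 1_C/\delta_H(C)$, so that $\|b\|_*=\max_{z\in B}\langle b,z\rangle$. We use multiplicative weights [AHK, Theorem 2.1] with these vectors as experts. Given $0<\theta\le1$, it deterministically proposes points $z_1,\dots,z_N\in B$, where $N=O(\theta^{-2}\log|\mathcal C|)$. After each $z_i$ we may reply with any $b_i$ satisfying $\|b_i\|_*\le1$. The regret bound states that
$$\frac1N\sum_i\langle b_i,z_i\rangle+\Big\|\frac1N\sum_ib_i\Big\|_*\le\theta.\tag{3}$$
Each iteration below takes $\tilde O(m)$ time.

Set $\eta=\varepsilon/11$. Let $I$ be the least positive integer with $(I+2)U/2^I\le\eta$, and set $\theta=\eta/((I+2)K)$.

*A local step.* Given $y$ and a radius $R>0$, reply with $b_i=\operatorname{div}\varphi_{y+Rz_i}$. Let $\varphi$ be the average of these $N$ feasible flows. Let $y'$ be the point $y+Rz_i$ with the smallest value of $F$. Average the identities $F(y+Rz_i)=\varphi_{y+Rz_i}\cdot y+R\langle b_i,z_i\rangle$ and apply (3) to get
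$$F(y')\le\varphi\cdot y-R\|\operatorname{div}\varphi\|_*+\theta R.\tag{4}$$
Every $z\in B$ satisfies $F(y+Rz)\ge\varphi\cdot(y+Rz)\ge\varphi\cdot y-R\|\operatorname{div}\varphi\|_*$. Hence $F(y')\le\min_{y+RB}F+\theta R$.

*Halving the radius.* Define the slope
$$S(y,R)=\frac1R\Big(F(y)-\min_{y+RB}F\Big).$$
Let $\mu=\min_{y+2RB}F$. Convexity gives $\min_{y+RB}F\le(F(y)+\mu)/2$. Also $y'+RB\subseteq y+2RB$. Therefore
$$S(y',R)\le\frac{(F(y)+\mu)/2+\theta R-\mu}{R}=S(y,2R)+\theta.$$

Start with $y=\mathbf 1_{\{s\}}$ and $R=U/\theta$, so that $S(y,R)\le\theta$. Repeat $I$ times: halve $R$, take a local step, and replace $y$ by $y'$. Afterwards $S(y,R)\le(I+2)\theta$, and still $y(s)=1$ and $y(t)=0$.

Take one more local step, leaving $y$ and $R$ unchanged. By (4), its flow satisfies
$$\big(F(y)-\varphi\cdot y\big)+R\|\operatorname{div}\varphi\|_*\le R\,S(y,R)+\theta R\le(I+2)\theta R,$$
where we used the exact count $S(y,R)\le\theta+I\theta$. Both terms on the left are nonnegative, and $\theta R=U/2^I$. So
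$$F(y)-\varphi\cdot y\le\eta,\qquad\|\operatorname{div}\varphi\|_*\le\eta/K.$$

*The cut.* For real $\xi$ let $X_\xi=\{v:y(v)>\xi\}$. Its unused capacity is the sum, over the edges leaving it, of capacity minus outward flow. Every summand is nonnegative, and the integral of the unused capacity over all $\xi$ is $F(y)-\varphi\cdot y$.

So a sweep finds $\xi\in(0,1)$ with unused capacity at most $\eta$. Take $X=X_\xi$. Since capacities are at least $1$, every edge leaving $X$ carries at least $1-\eta$ times its capacity outward.

*Restoring conservation.* Let $b=\operatorname{div}\varphi$ and $\rho=\|b\|_*$. If $\rho>0$, run multiplicative weights with the replies
$$b_i=\frac{b+K\rho\operatorname{div}\varphi_{z_i}}{(K+1)\rho}.$$
By (2), $\langle b_i,z_i\rangle\ge0$. Add to $\varphi$ the average of the flows $K\rho\,\varphi_{z_i}$. By (3), the new divergence has norm at most $\theta(K+1)\rho\le\rho/2$.

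Repeat until $\rho\le\eta/(2U)$. The added flows have total congestion at most $\eta(1+\frac12+\cdots)=2\eta$. Since $\mathcal C$ contains the singletons, the remaining divergence satisfies $\sum_v|b(v)|\le2U\rho\le\eta$.

Cancel this divergence along a spanning forest rooted at $\{s,t\}$, which adds congestion at most $\eta$. The forest exists, because the indicator of a component without a terminal would violate (2).

The flow is now conserved and has congestion at most $1+3\eta$. It carries at least $1-4\eta$ times the capacity of each edge leaving $X$. Divide it by $1-4\eta$. As $(1+3\eta)/(1-4\eta)\le1+\varepsilon$, we obtain an $\varepsilon$-fair pair.

We ran multiplicative weights $O(\log(U/\varepsilon))$ times, which gives the time bound. ∎

## 6. Proof of Theorem 1

**Lemma 8.** *Suppose we have an $(\alpha_0,\beta_0)$-chain ending in $\mathcal P\ne\{V\}$, with $\alpha_0,\beta_0=\tilde O(1)$. Then the chain has length $O(\Lambda)$, and the partition $\mathcal P'$ of Lemma 6 can be computed in $\tilde O(m)$ time.*

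*Proof.* Taking $g=\mathbf 1$ in (S1) shows that $\|\mathbf 1\|_{\mathcal P_i}$ at least halves at each level. It starts at no more than $n^2W$, and $\|\mathbf 1\|_{\mathcal P}\ge2$ by connectivity. So the length is at most $\log_2(n^2W)$. Consequently the chain's family $\mathcal C$ has total size $\tilde O(n)$, and Lemma 2 holds with $\kappa=\tilde O(1)$.

Consider the network $H$ of any round, and let $\mathcal Q$ be the partition at the start of that round. For $z\in\mathbb R^V$, equation (1) gives
$$\mathrm{TV}_H(z)=\lambda\sum_{uv\text{ not cut by }\mathcal Q}c_{uv}|z(u)-z(v)|+\|z\|_{\mathcal Q}+\|z\|_{\mathcal P}\ \ge\ \mathrm{TV}(z)+\|z\|_{\mathcal P}.\tag{5}$$
Each $C\in\mathcal C$ lies within a cluster of $\mathcal P$, so $\delta(C)>0$ and $\|\mathbf 1_C\|_{\mathcal P}\le\delta(C)$. By (5) and Lemma 4, applied to the rounds already played,
$$0<\delta_H(C)\le\Big(\lambda+\frac1{2k}+4T+1\Big)\delta(C)\le2\lambda\,\delta(C).$$
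Thus every $b\in\mathbb R^V$ satisfies $|b(C)|\le2\lambda\|b\|_*\,\delta(C)$ for all $C\in\mathcal C$. Lemma 2, applied to rescalings of $\pm b$, and (5) now give
$$|\langle b,z\rangle|\le2\lambda\|b\|_*\big(\|z\|_{\mathcal P}+\kappa\,\mathrm{TV}(z)\big)\le2\lambda\kappa\,\|b\|_*\,\mathrm{TV}_H(z).$$
This is (2) with $K=2\lambda\kappa=\tilde O(1)$. Lemma 7 with $\varepsilon=1/\lambda$ implements the cut step in $\tilde O(m)$ time. By Lemma 3, matching and copying also take $\tilde O(m)$ time. There are at most $kT=O(\Lambda^2)$ rounds in all. ∎

The algorithm starts from the singleton partition. While the current partition is not $\{V\}$, it performs $k$ runs and appends their common refinement to the chain. It then outputs $\mathcal R_1,\dots,\mathcal R_L$.

As long as every level is a successor of the previous one, Lemma 8 bounds the number of steps by $\log_2(n^2W)$ and the time per step by $\tilde O(m)$. We abort if the resulting time bound is exceeded. By Lemma 6, the probability that some level fails is at most
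$$\log_2(n^2W)\cdot n^2(3/4)^k\le(nW)^4\cdot(nW)^{-(a+4)}=(nW)^{-a}.$$
If no level fails, Lemma 2 gives quality $4L^2\alpha\beta=O(\Lambda^2\cdot\Lambda^3\cdot\Lambda^2)=O(\Lambda^7)$. ∎

## 7. The original statements

Li, Rao and Wang impose two flow conditions on consecutive partitions $\mathcal P,\mathcal P'$, with $\alpha,\beta\ge1$. In our notation they read as follows.

- **(A)** Every $b$ that satisfies $|b|\le\deg_{\mathcal P\wedge\mathcal P'}$ and sums to zero on each cluster of $\mathcal P'$ can be routed with congestion $\alpha$.
- **(B)** There is a flow of congestion $\beta$ in which each $v$ sends $\deg_{\mathcal P'}(v)$ and receives at most $\frac12\deg_{\mathcal P}(v)$.

Condition (B) implies (S1), by (F3) applied to $|g|$. Conversely, (S1) for indicator functions is exactly the cut condition for (B).

**Their structural theorem** [LRW, Theorem 4.1] says that a sequence of $L$ partitions from the singletons to $\{V\}$, satisfying (A) and (B), gives quality $16L^2\alpha\beta$.

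To recover it, fix $f$. On each cluster of $\mathcal P'$, let $h$ be a median of $f$ weighted by $\deg_{\mathcal P\wedge\mathcal P'}$. Put $b=\deg_{\mathcal P\wedge\mathcal P'}\cdot\operatorname{sgn}(f-h)$, choosing the signs at ties in $[-1,1]$ so that $b$ sums to zero on each cluster. By (A) and (F3),
$$\|f-h\|_{\mathcal P\wedge\mathcal P'}=\langle b,f\rangle\le\alpha\,\mathrm{TV}(f).$$
By (F2), $g=|f-h|$ satisfies (S2) with parameter $2\alpha$. Lemma 2 then gives quality $8L^2\alpha\beta$.

**Their next-level theorem** [LRW, Theorem 5.1] extends a partial sequence by one level in $\tilde O(m)$ time, with congestion $O(\Lambda^5)$ in (A) and $O(\Lambda^3)$ in (B).

If the sequence ends in $\{V\}$, repeat that partition. Otherwise it is a chain by the preceding argument, so Lemmas 6 and 8 produce a successor with high probability. This successor satisfies (B) with congestion $O(\Lambda^2)$. For $b$ as in (A) and any $f$, take $h,g$ from (S2). With the parameters of Lemma 6,
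$$\langle b,f\rangle=\langle b,f-h\rangle\le\|g\|_{\mathcal P}+\|g\|_{\mathcal P'}\le\Big(\frac32+\beta\Big)\alpha\,\mathrm{TV}(f).$$
By (F3), condition (A) holds with congestion $O(\Lambda^5)$.
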